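\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SLZ}{\mathrm{SL}_2(\BZ)}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sup-norm bounds in real weight]{A short proof of the uniform sup-norm bounds for cusp forms of real weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Steiner's sup-norm bounds for cusp forms of real weight $k$ on finite index subgroups of $\SLZ$. The upper bounds follow from the mean value property and the maximum principle, and the lower bound from the triangle inequality for a single Poincar\'e series. No kernel function, Kloosterman sum or Bessel function is needed. The proof also determines the order of magnitude of $\sup_{z\in\BH}\sum_j y^k|f_j(z)|^2$, for an orthonormal basis $\{f_j\}$, without any restriction on the index.
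\end{abstract}
\maketitle

\section{Introduction}

The size of $\sum_j y^k|f_j(z)|^2$, where $\{f_j\}$ is an orthonormal basis of cusp forms of weight $k$, has been determined by several methods. In even weight Friedman--Jorgenson--Kramer obtained the bound $O(k^{3/2})$ from the heat kernel \cite{FJK16}, and made it effective using the resolvent kernel \cite{FJK19}. Auvray--Ma--Marinescu \cite{AMM} found an asymptotic formula for the supremum by localizing the Bergman kernel at the cusps. The simplest earlier treatment we know is that of Das \cite{Das}, who expands the Bergman kernel of a congruence subgroup in Poincar\'e series and also covers Siegel cusp forms. For real weight, Steiner \cite{St} proved bounds which are uniform in the weight, the subgroup of $\SLZ$ and the automorphy factor; see \cite{AKP} for later work on general cofinite groups. Steiner's argument combines a lattice sum estimate for the Bergman kernel with the Petersson formula and uniform asymptotics of Bessel functions.

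Here we prove all three theorems of \cite{St} from first principles, the last two in a stronger form. We keep their numbering, and our comparisons refer to the 2014 preprint. Throughout, $\Gamma\ni -I$ is a subgroup of $\SLZ$ of finite index $\mu$, and $\nu$ is an automorphy factor of real weight $k$ on $\Gamma$. As in \cite{St}, the Petersson inner product on the space $S(\Gamma,k,\nu)$ of cusp forms includes a factor $\mu^{-1}$.

We begin with compact sets, where the case of $\SLZ$ and even weight is due to Rudnick \cite{Rud}.

\begin{thm}\label{thm:1}
Let $k\ge 6$ and let $K\subseteq\BH$ be compact. Every $f\in S(\Gamma,k,\nu)$ with $\langle f,f\rangle_\Gamma=1$ satisfies
$$
\sup_{z\in K}y^{\frac k2}|f(z)|\ll_K \mu^{\frac12}k^{\frac12}.
$$
\end{thm}

On the whole upper half-plane the rate of decay at the cusps matters. Let $n_\tau$ be the width of the cusp $\tau\infty$, let $\eta_\tau$ be its cusp parameter, taken in $(0,1]$, and put $\eta_{\min}=\min_{\tau\in\SLZ}\eta_\tau$.

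\begin{thm}\label{thm:2}
Let $k\ge 6$. Every $f\in S(\Gamma,k,\nu)$ with $\langle f,f\rangle_\Gamma=1$ satisfies
$$
\sup_{z\in\BH}y^{\frac k2}|f(z)|\le \sqrt5\,\frac{\mu^{\frac12}k^{\frac34}}{\eta_{\min}^{1/2}}.
$$
\end{thm}

The bound in \cite{St} has the additional factor $1+\max_\tau n_\tau^{1/2}k^{-1/2+\epsilon}$. Our proof has two steps. Averaging over a disc of radius $y/\sqrt k$ bounds $y^k|f|^2$, at height $y$ in the cusp $\tau\infty$, by $O(\mu(k+\sqrt k\,y/n_\tau))$. The maximum principle then shows that only the heights $y\ll kn_\tau/\eta_\tau$ matter, and the width cancels.

Both devices are known. The first is the usual local bound for Bergman functions in complex geometry, see for instance Berman \cite[Lemma 3.1]{Ber}; it is applied to forms of weight two in \cite[Remark 3.8]{Delta}. The second is taken from \cite[Proposition 5.1]{FJK16}. Our observation is that, once the overlaps of the disc are counted in terms of $n_\tau$, nothing else is required.

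Theorem \ref{thm:2} is sharp in all parameters at once.

\begin{thm}\label{thm:3}
Let $k\ge 26$ and let $\{f_j\}$ be an orthonormal basis of $S(\Gamma,k,\nu)$. Then, with absolute implied constants,
$$
\sup_{z\in\BH}\sum_j y^k|f_j(z)|^2\asymp\frac{\mu\,k^{\frac32}}{\eta_{\min}}.
$$
\end{thm}

In \cite{St} this is proved for large $k$ under the hypothesis $\mu\ll k^{1-\delta}$. Some lower bound on $k$ is necessary, since $\SLZ$ has no non-zero classical cusp form of weight $14$.

As in \cite{St}, the lower bound comes from the first Poincar\'e series $P$ at a suitable cusp. Comparing a Poincar\'e series directly with its identity term, in place of using the Petersson formula, is an idea of Kowalski--Saha--Tsimerman \cite{KST}. Han--Huang \cite[\S3]{HH} use such a comparison to compute the norms of Poincar\'e series for $\SLZ$. We avoid computing the Petersson norm of $P$: the inequality $\|P\|_2^2\le\|P\|_\infty\|P\|_1$ reduces the problem to one value of $P$ and the classical unfolding bound for its $L^1$-norm.

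\section{Notation and Preliminaries}

We write $z=x+iy$ and $w=u+iv$ for points of the upper half-plane $\BH$, and $d\omega=y^{-2}dxdy$ for the invariant measure. We put $e(z)=e^{2\pi iz}$ and $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $\BF_\Gamma$ be a fundamental domain for $\Gamma$. Complex powers use the principal branch. Implied constants are absolute unless a subscript says otherwise.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SLZ$ let $j(\gamma,z)=cz+d$. Since $\im\gamma z=y|cz+d|^{-2}$, we have
\begin{equation}\label{eq:heights}
c^2\cdot\im z\cdot\im\gamma z\le 1.
\end{equation}
Every point of $\BH$ is of the form $\tau z$ with $\tau\in\SLZ$ and $y\ge\sqrt3/2$. From the theory of forms of real weight we need only the basic definitions, for which see \cite{Ran}.

\begin{defn}
An \emph{automorphy factor} of weight $k$ on $\Gamma$ is a map $\nu:\Gamma\times\BH\to\BC$, holomorphic in the second variable, such that
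$$
|\nu(\gamma,z)|=|j(\gamma,z)|^k,\quad \nu(\gamma\gamma',z)=\nu(\gamma,\gamma'z)\nu(\gamma',z),\quad \nu(-\gamma,z)=\nu(\gamma,z).
$$
A holomorphic function $f$ on $\BH$ is \emph{automorphic} if $f(\gamma z)=\nu(\gamma,z)f(z)$ for all $\gamma\in\Gamma$. In that case the function
$$
\Phi_f(z)=y^{\frac k2}|f(z)|
$$
is $\Gamma$-invariant.
\end{defn}

Let $f$ be automorphic and $\tau\in\SLZ$. Then $(f|_k\tau)(z)=j(\tau,z)^{-k}f(\tau z)$ is automorphic for $\Gamma^\tau=\tau^{-1}\Gamma\tau$ and the conjugate automorphy factor
$$
\nu^\tau(\gamma,z)=\nu(\tau\gamma\tau^{-1},\tau z)\,j(\tau,z)^k j(\tau,\gamma z)^{-k},
$$
and $\Phi_{f|_k\tau}(z)=\Phi_f(\tau z)$. The stabilizer of $\infty$ in $\Gamma^\tau$ is generated by $-I$ and $U^{n_\tau}$, where $n_\tau\ge1$ is the width. The holomorphic function $\nu^\tau(U^{n_\tau},\cdot)$ has modulus one, so it is a constant $e(\eta_\tau)$ with $0<\eta_\tau\le1$. Both $n_\tau$ and $\eta_\tau$ depend only on the $\Gamma$-class of $\tau\infty$. We thus have a Fourier expansion
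\begin{equation}\label{eq:fourier}
(f|_k\tau)(z)=\sum_{m\in\BZ}a_\tau(m)\,e\!\left(\frac{(m+\eta_\tau)z}{n_\tau}\right).
\end{equation}

\begin{defn}
An automorphic function $f$ is a \emph{cusp form} if $a_\tau(m)=0$ for all $\tau$ and all $m<0$. The cusp forms make up a finite dimensional space $S(\Gamma,k,\nu)$, with the inner product
$$
\langle f,g\rangle_\Gamma=\frac1\mu\int_{\BF_\Gamma}f(z)\overline{g(z)}\,y^k\,d\omega.
$$
\end{defn}

The map $f\mapsto f|_k\tau$ is an isometry of $S(\Gamma,k,\nu)$ onto $S(\Gamma^\tau,k,\nu^\tau)$. For an orthonormal basis $\{f_j\}$, the Cauchy--Schwarz inequality and its equality case give
\begin{equation}\label{eq:extremal}
\sum_j y^k|f_j(z)|^2=\max_{\langle f,f\rangle_\Gamma\le1}\Phi_f(z)^2.
\end{equation}

The term $m=0$ of \eqref{eq:fourier} leads us to put
$$
\psi_\tau(y)=y^{\frac k2}e^{-2\pi\eta_\tau y/n_\tau},\qquad Y_\tau=\frac{k\,n_\tau}{4\pi\eta_\tau}.
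$$
The function $\psi_\tau$ takes its maximum $(Y_\tau/e)^{k/2}$ at $Y_\tau$ and decreases from there on.

We need two lemmas. The first is a case of a standard covering estimate, compare \cite[Lemma 2.10]{Iwa}.

\begin{lem}\label{lem:strip}
Let $F\ge0$ be a continuous $\Gamma$-invariant function on $\BH$ and let $\tau\in\SLZ$. For every strip $\Sigma=\{x_0\le x<x_0+n_\tau,\ y>\frac12\}$ we have
$$
\int_\Sigma F(\tau z)\,d\omega\le3\int_{\BF_\Gamma}F\,d\omega.
$$
\end{lem}

\begin{proof}
The group $\Gamma'=\Gamma^\tau\cap\Gamma_0(2)$ has index at most $3$ in $\Gamma^\tau$, so it suffices to show that $\Sigma$ injects into $\Gamma'\backslash\BH$. Suppose that $\gamma\in\Gamma'$ and $z,\gamma z\in\Sigma$. Then $|c|<2$ by \eqref{eq:heights}, and $c$ is even, so $c=0$. Hence $\gamma$ is a translation by a multiple of $n_\tau$, and $\gamma z=z$.
\end{proof}

\begin{lem}\label{lem:mean}
Let $k\ge6$, let $f$ be holomorphic on $\BH$, and let $D$ be the Euclidean disc with centre $z\in\BH$ and radius $y/\sqrt k$. Then
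$$
y^k|f(z)|^2\le2k\int_D v^k|f(w)|^2\,d\omega(w).
$$
\end{lem}

\begin{proof}
For $w\in D$ write $v=y(1+s)$, so that $|s|\le k^{-1/2}\le 6^{-1/2}$. The mean value property of the holomorphic function $w\mapsto f(w)^2e^{-ik(w-z)/y}$ gives
$$
|f(z)|^2\le\frac{k}{\pi y^2}\int_D|f(w)|^2e^{ks}\,dudv.
$$
We have $s\le s^2+\log(1+s)$, which holds for all $s\ge-\frac12$, and $(1+s)^2\le2$. Therefore
$$
e^{ks}\le e\cdot(1+s)^k\le2e\cdot(v/y)^{k-2}.
$$
The lemma follows since $e<\pi$.
\end{proof}

\section{Proofs of Theorems}

Both upper bounds come from the following pointwise estimate.

\begin{prop}\label{prop:point}
Let $k\ge6$ and $f\in S(\Gamma,k,\nu)$ with $\langle f,f\rangle_\Gamma=1$. For $\tau\in\SLZ$ and $y\ge\sqrt3/2$ we have
$$
\Phi_f(\tau z)^2\le6\mu k\left(1+\frac{2y}{n_\tau\sqrt k}\right).
$$
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:mean} to $f|_k\tau$. On the disc $D$ we have $v\ge\frac{\sqrt3}2(1-6^{-1/2})>\frac12$, so $D$ is covered by at most $1+2y/(n_\tau\sqrt k)$ strips as in Lemma \ref{lem:strip}. The integral of $\Phi_f(\tau w)^2$ over each of them is at most $3\mu$.
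\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Write $w\in K$ as $\tau z$ with $y\ge\sqrt3/2$. Either $\tau$ is a translation and $y=v$, or $y\le1/v$ by \eqref{eq:heights}. Thus $y\ll_K1$, and Proposition \ref{prop:point} gives $\Phi_f(w)^2\ll_K\mu k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We must bound $\Phi_f(\tau z)$ for $\tau\in\SLZ$ and $y\ge\sqrt3/2$. By \eqref{eq:fourier},
$$
\Phi_f(\tau z)=\psi_\tau(y)\,\Bigl|\sum_{m\ge0}a_\tau(m)q^m\Bigr|,\qquad q=e(z/n_\tau).
$$
For $y\ge2Y_\tau$ the first factor decreases, and the second obeys the maximum principle in $q$. Hence the supremum of $\Phi_f(\tau z)$ over $y\ge2Y_\tau$ is attained on the line $y=2Y_\tau$. As $2Y_\tau\ge3/\pi>\sqrt3/2$, we may assume that $\sqrt3/2\le y\le2Y_\tau$. Proposition \ref{prop:point} now gives
\[
\Phi_f(\tau z)^2\le6\mu k\left(1+\frac{\sqrt k}{\pi\eta_\tau}\right)\le\left(\sqrt6+\frac6\pi\right)\frac{\mu k^{\frac32}}{\eta_\tau}\le\frac{5\mu k^{\frac32}}{\eta_{\min}}.\qedhere
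\]
\end{proof}

\begin{rem}
The two theorems extend to $0<k<6$, with $k$ replaced by $6$ on their right-hand sides. The proofs are the same, with a disc of radius $y/\sqrt6$ and with the height $3n_\tau/(\pi\eta_\tau)$ in place of $2Y_\tau$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The upper bound follows from Theorem \ref{thm:2} and \eqref{eq:extremal}. For the lower bound we may conjugate $\Gamma$ and $\nu$ so that $\eta_{\min}=\eta_I$. We drop the subscript $I$ from $n,\eta,\psi,Y$, let $\Gamma_\infty$ be the stabilizer of $\infty$ in $\Gamma$, and consider
$$
P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\frac{e(\eta\,\gamma z/n)}{\nu(\gamma,z)}.
$$
The terms are well defined because $\nu(\pm U^n,z)=e(\eta)$. Distinct cosets have distinct bottom rows $\pm(c,d)$, only the trivial coset has $c=0$, and each term is at most $|cz+d|^{-k}$ in modulus. So the series converges absolutely and locally uniformly, and $P$ is automorphic by the cocycle relation. We apply the triangle inequality to it twice.

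First we evaluate at $z=iY$, where the trivial coset contributes $e^{-k/2}$. Since $Y\ge k/(4\pi)\ge2$, the other cosets contribute at most
$$
\sum_{c\ge1}\sum_{d\in\BZ}|2ic+d|^{-k}
\le2^{-k}\sum_{c\ge1}\sum_{d\in\BZ}\Bigl(c^2+\frac{d^2}4\Bigr)^{-2}
\le2^{-k}\sum_{c\ge1}\Bigl(\frac1{c^4}+\frac\pi{c^3}\Bigr)\le5\cdot2^{-k},
$$
where the sum over $d\ne0$ was bounded by an integral. For $k\ge26$ this is less than $\frac12e^{-k/2}$, whence
\begin{equation}\label{eq:sup}
M:=\sup_{z\in\BH}\Phi_P(z)\ge\tfrac12(Y/e)^{\frac k2}.
\end{equation}

Secondly, $\Phi_P(z)\le\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(\im\gamma z)$. Unfolding and Stirling's formula give
\begin{equation}\label{eq:L1}
\int_{\BF_\Gamma}\Phi_P\,d\omega\le n\int_0^\infty\psi(y)\frac{dy}{y^2}
=2\pi\eta\Bigl(\frac{2Y}k\Bigr)^{\frac k2}\Gamma\Bigl(\frac k2-1\Bigr)
\ll\eta\,k^{-\frac32}(Y/e)^{\frac k2}.
\end{equation}

This also shows that $P$ is a cusp form. Indeed, if $m<0$ then $m+\eta_\tau\le0$, so the coefficients of $P$ in \eqref{eq:fourier} satisfy
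$$
n_\tau|a_\tau(m)|\le\int_0^{n_\tau}|(P|_k\tau)(x+iy)|\,dx\qquad(y>0).
$$
Multiply by $y^{k/2-2}$ and integrate over $y>\frac12$. The right-hand side stays finite by Lemma \ref{lem:strip} and \eqref{eq:L1}, which forces $a_\tau(m)=0$.

Thus $P$ is a non-zero cusp form, $M$ is finite, and \eqref{eq:sup} and \eqref{eq:L1} yield
$$
\mu\langle P,P\rangle_\Gamma=\int_{\BF_\Gamma}\Phi_P^2\,d\omega\le M\int_{\BF_\Gamma}\Phi_P\,d\omega\ll\eta\,k^{-\frac32}M^2.
$$
By \eqref{eq:extremal} we conclude that
\[
\sup_{z\in\BH}\sum_jy^k|f_j(z)|^2\ge\frac{M^2}{\langle P,P\rangle_\Gamma}\gg\frac{\mu\,k^{\frac32}}{\eta_{\min}}.\qedhere
\]
\end{proof}

\end{document}
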